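\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\e}{\epsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Li-Yau on Sasakian]{The Li-Yau inequality on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positive solutions of the sub-elliptic heat equation on a complete Sasakian manifold of dimension $2n+1$ with non-negative Tanaka-Webster Ricci curvature satisfy the Li-Yau inequality in its original form $|\nabla_H\log u|^2-\partial_t\log u\leq N/2t$, with $N=2n+O(n^{3/4})$. Earlier estimates have a factor larger than one in front of the time derivative. The measure contraction property is the small time limit of this inequality. The inequality also holds, uniformly, for the Riemannian metrics extending the sub-Riemannian one. Finally, we show that the generalized curvature-dimension inequality of Baudoin and Garofalo implies neither this estimate nor any measure contraction property.
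\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold of dimension $N$ with non-negative Ricci curvature, Li and Yau \cite{LiYa} proved that every positive solution of the heat equation satisfies
\begin{equation}\label{classical}
|\nabla\log u|^2-\partial_t\log u\leq\frac{N}{2t}.
\end{equation}
The left side equals $-\Delta\log u$. When $u$ is the heat kernel and $t\to0$, the inequality becomes the Laplacian comparison theorem, and so it contains the measure contraction property $MCP(0,N)$ of \cite{St,Oh}. It also gives the Harnack inequality with the exact Gaussian exponent. Both deductions break down if $\partial_t\log u$ is multiplied by a fixed constant larger than one.

In sub-Riemannian geometry, the two sides of this picture were developed separately. On the side of geodesics, the measure contraction property was proved for the Heisenberg groups in \cite{Ju} and for classes of Sasakian manifolds in \cite{AgLe,LeLiZe} (see also \cite{BaGrKuTh}). Answering a question of Baudoin, Lee \cite{Le2} showed that non-negativity of the Tanaka-Webster Ricci curvature is enough.

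On the side of the heat equation, the subject begins with Cao and Yau \cite{CaYa}. After the work \cite{BaBaBoQi} on three dimensional models, Baudoin and Garofalo \cite{BaGa} introduced a generalized curvature-dimension inequality. On a Sasakian manifold of dimension $2n+1$ with Reeb field $V$ and non-negative Tanaka-Webster Ricci curvature, it gives
\begin{equation}\label{BG}
|\nabla_H\log u|^2+\frac{nt}{3}(V\log u)^2\leq\Big(1+\frac3n\Big)\partial_t\log u+\frac{(n+3)^2}{nt}.
\end{equation}
Related estimates are in \cite{Le1,DoReZh}. Very recently, Baudoin and Yang \cite{BaYa} obtained inequalities of this kind, with some factor $\delta\geq1$ in front of $\partial_t\log u$, for a large class of Dirichlet spaces. They also gave sub-Laplacians for which a scale-invariant inequality requires $\delta>1$. None of these works gives $\delta=1$ on Sasakian manifolds. Our main result does.

\begin{thm}\label{main}
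There is an absolute constant $C$ such that the following holds with $N=2n+Cn^{3/4}$. Let $M$ be a complete connected Sasakian manifold of dimension $2n+1$ with non-negative Tanaka-Webster Ricci curvature. Then every positive solution of $\partial_tu=\Delta_Hu$ on $(0,T)\times M$ satisfies
\begin{equation}\label{LY}
|\nabla_H\log u|^2-\partial_t\log u\leq\frac{N}{2t}
\end{equation}
and
\begin{equation}\label{Reeb}
|V\log u|\leq\frac Ct.
\end{equation}
\end{thm}

No other curvature bound is assumed, and the Reeb flow need not be regular. The coefficient of $\partial_t\log u$ in (\ref{LY}) cannot be lowered \cite[Lemma 2.12]{BaYa}. The estimate (\ref{Reeb}) is a second gain over (\ref{BG}): it bounds the Reeb derivative uniformly in space, with a constant independent of the dimension.

Let $d_S$ be the sub-Riemannian distance, $\vol$ the Popp measure, and $p_t$ the heat kernel.

\begin{cor}\label{conseq}
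Under the assumptions of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item For $0<s<t<T$,
\[
u(s,x)\leq u(t,y)\Big(\frac ts\Big)^{N/2}\exp\Big(\frac{d_S^2(x,y)}{4(t-s)}\Big).
\]
\item For $t>0$,
\[
p_t(x,y)\geq e^{-1/4}\,p_t(x,x)\Big(2+\frac{d_S^2(x,y)}{t}\Big)^{-N/2}\exp\Big(-\frac{d_S^2(x,y)}{4t}\Big).
\]
\item $\Delta_Hd_S^2(x,\cdot)\leq2N$ in the sense of distributions, and $(M,d_S,\vol)$ satisfies $MCP(0,N)$.
\end{enumerate}
\end{cor}

Thus the main theorem of \cite{Le2} is the small time limit of (\ref{LY}). The Heisenberg group does not satisfy $MCP(0,N)$ for $N<2n+3$ \cite{Ju}, so the leading term $2n$ of $N$ is optimal. We do not claim that the error term is.

As in \cite{Le2}, we also consider the Riemannian metrics $\ip{\cdot}{\cdot}^\e$ which extend the sub-Riemannian one and make $V$ a vector of length $\e$ orthogonal to the distribution. Their horizontal Ricci curvature tends to $-\infty$ as $\e\to\infty$, so the estimates of \cite{LiYa} degenerate. Nevertheless, (\ref{classical}) holds for the whole family with a single constant.

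\begin{thm}\label{main2}
Let $M$ and $N$ be as in Theorem \ref{main}. For every $\e>0$, positive solutions of the heat equation of $\ip{\cdot}{\cdot}^\e$ satisfy (\ref{classical}) with $N+1$ in place of $N$. In particular, these Riemannian manifolds satisfy $MCP(0,N+1)$.
\end{thm}

One may ask whether Theorem \ref{main}, or at least the theorem of \cite{Le2}, follows from the generalized curvature-dimension inequality alone. It does not.

\begin{thm}\label{example}
There is a sub-Riemannian structure of rank four and step two on $S^3\times S^2$, with a transverse symmetry, which satisfies the inequality $CD(\rho_1,\rho_2,\kappa,4)$ of \cite{BaGa} with $\rho_1>0$, but for which $MCP(K,N)$ and (\ref{LY}) fail for all $K\in\Real$ and $N<\infty$.
\end{thm}

A compact structure of step two with no measure contraction property was first found by Rizzi and Zhang \cite{RiZh}. The point of Theorem \ref{example} is the curvature condition.

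Let us describe the proof of Theorem \ref{main}. Put $f=\log u$. The obstacle is the term $\ip{\cJ\nabla_Hf}{\nabla_HVf}$ in the Bochner formula. Estimating it by the Cauchy-Schwarz inequality produces the factor $1+3/n$ in (\ref{BG}). For the distance function, Lee \cite{Le2} keeps this term and places it in a $2\times2$ matrix together with the horizontal trace and the vertical entry of the Hessian. We borrow this idea. For the heat equation, however, the diffusion creates third order terms with no sign. We absorb them by minimizing over an auxiliary vector, in the spirit of Hamilton's Harnack quadratic \cite{Ha}. The resulting inequality can be used only when $Vu/u$ and $V^2u/u$ are already bounded, but in large dimensions it improves this very bound. Iterating gives (\ref{Reeb}) in large dimensions. The general case follows by writing the heat kernel of $M$ as a mixture of averaged heat kernels of a large power of $M$.

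Section \ref{Sa} contains the background and the evolution equations. The main differential inequality is derived in Section \ref{Diff}. The estimate (\ref{Reeb}) for the heat kernel is proved in Section \ref{Re}, and Theorem \ref{main} and Corollary \ref{conseq} follow in Section \ref{Pf}. The last two sections treat Theorems \ref{main2} and \ref{example}.

\section{Sasakian Manifolds and the Heat Equation}\label{Sa}

In this section, we fix the notation, state the known results that will be used, and compute the evolution of the derivatives of $\log u$. Until Section \ref{Ex}, $M$ is as in Theorem \ref{main}.

We use the normalization of \cite{Le2}. So $\eta$ is the contact form, the Reeb field $V$ is a unit Killing field orthogonal to $\ker\eta$, and $\cJ$ is an orthogonal complex structure on $\ker\eta$ with $\eta([X_1,X_2])=\ip{\cJ X_1}{X_2}$ for horizontal $X_1,X_2$. From now on, $\nabla$ is the Tanaka-Webster connection and $\nabla h$ is the \emph{horizontal} gradient of a function $h$. We write $\Delta=\sum_i\nabla^2_{e_i,e_i}$, where $\{e_i\}$ is an orthonormal basis of $\ker\eta$. This operator acts on horizontal vector fields, and on functions it is $\Delta_H$.

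The following facts are standard (see \cite{Bl}). The metric, $\cJ$, and $V$ are parallel. The torsion is $-\ip{\cJ X_1}{X_2}V$ on horizontal vectors and vanishes if one argument is $V$. The field $V$ commutes with $\Delta$, and $\nabla_V\nabla h=\nabla Vh$. The Ricci curvature $\Ric$ is a symmetric endomorphism of $\ker\eta$ which commutes with $\cJ$.

Put $\omega_{ij}=\ip{\cJ e_i}{e_j}$. The Ricci identity gives
\begin{equation}\label{skew}
\nabla_i\nabla_jh-\nabla_j\nabla_ih=\omega_{ij}Vh.
\end{equation}
Apply $\nabla_i$, sum over $i$, and use the Ricci identity once more. The result is
\begin{equation}\label{Bochner}
\Delta\nabla h=\nabla\Delta h+\Ric\nabla h+2\cJ\nabla Vh.
\end{equation}

Multiplying $\eta$ and the horizontal metric by a constant $K>0$ preserves our assumptions. It replaces $V,\Delta,t$ by $V/K,\Delta/K,Kt$. We call this \emph{scaling}. By hypoellipticity, solutions of the heat equation which converge in $L^1_{loc}$ converge locally uniformly with all derivatives. We use this whenever we pass to a limit.

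\begin{prop}\label{known}
The heat semigroup $P_t$ of $M$ has the following properties.
\begin{enumerate}
\item $P_t1=1$.
\item The inequality (\ref{BG}) holds for $u=P_tg$, where $g\in C_c^\infty(M)$ is non-negative and not zero.
\item For $0<\delta<1$, there is a constant $C(n,\delta)$ such that
\[
p_t(x,y)\leq\frac{C(n,\delta)}{\sqrt{\vol B_x(\sqrt t)\,\vol B_y(\sqrt t)}}\exp\Big(-\frac{d_S^2(x,y)}{(4+\delta)t}\Big).
\]
\item Every positive solution on $(0,T)\times M$ satisfies $u(t)=P_{t-s}u(s)$ for $0<s<t<T$.
\end{enumerate}
\end{prop}

The first three statements are proved in \cite{BaGa}. The last one is the uniqueness of non-negative solutions \cite{Ki}. It is a consequence of the parabolic Harnack inequality of \cite{BaBoGa} (see \cite[Section 7]{ElSa}).

We will also work on the powers $M^j$, $j\geq1$. They carry the product distribution, of rank $2\nu$ with $\nu=nj$, and the product versions of $\cJ,\nabla,\Delta,\Ric$, and $P_t$. Let $A$ be the closure of the Reeb flow in the isometry group of $M$. It is either a torus or a copy of $\Real$ acting freely and properly, and it preserves the Sasakian structure. The group
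\[
\Lambda=\{(a_1,\dots,a_j)\in A^j:\ a_1\cdots a_j=1\}
\]
acts properly on $M^j$. Let $\cB$ be the space of bounded continuous $\Lambda$-invariant functions on $M^j$. For $j=1$, invariance is no restriction.

On $M^j$, we write $V$ for the Reeb field of the first factor. The Reeb fields of all the factors agree on smooth invariant functions. Hence (\ref{skew}) and (\ref{Bochner}) hold on $M^j$ for invariant $h$. We call $u$ \emph{admissible} if $u(t)=P_{s+t}g$, where $s>0$, $g\in\cB$, and $\inf g>0$.

\begin{lem}\label{bounded}
Let $g\in\cB$ and $u=P_tg$. Then $\Delta u$, $\nabla u$, $Vu$, and $\nabla Vu$ are bounded on $[s,\infty)\times M^j$ for every $s>0$.
\end{lem}

\begin{proof}
We may assume $0<g<1$. Let $j=1$. By approximation, (\ref{BG}) holds for both $u$ and $1-u$. This bounds $|\Delta u|$ by a multiple of $1/t$. Multiplying (\ref{BG}) by $u^2$ then bounds $\nabla u$ and $Vu$. For general $j$, apply this in each factor. Finally, $\nabla Vu=\nabla P_{t/2}(VP_{t/2}g)$.
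\end{proof}

Let $u$ be admissible. We use the notation
\[
\begin{gathered}
f=\log u,\qquad U=\nabla f,\qquad Y=\cJ U,\qquad S_{ij}=\nabla_i\nabla_jf,\qquad m=\Delta f,\\
b=Vf,\qquad G=\nabla b,\qquad q=Vb,\qquad \cL=\partial_t-\Delta-2\nabla_U.
\end{gathered}
\]
Note that $\partial_tf=m+|U|^2$ and $S_{ij}-S_{ji}=b\,\omega_{ij}$.

\begin{lem}\label{evol}
We have $\cL b=0$, $\cL q=-\cL(b^2)=2|G|^2$, and
\[
\begin{split}
\cL Y&=-\Ric Y+2G-2b\cJ Y,\\
\cL G&=-\Ric G-2\cJ\nabla q+2\nabla_GU-2b\cJ G-2qY,\\
\cL m&=-\cL|Y|^2=2|S|^2+2\Ric(Y,Y)-4\ip YG.
\end{split}
\]
\end{lem}

\begin{proof}
Differentiating $\partial_tf=m+|U|^2$ in $t$, along $V$, and twice along $V$ gives $\cL\partial_tf=0$, $\cL b=0$, and $\cL q=2|G|^2$. Write $(SX)_j=\sum_iS_{ji}X_i$. For invariant $h$, (\ref{skew}) gives
\[
\nabla\ip U{\nabla h}=S\nabla h+\nabla_U\nabla h-(Vh)Y.
\]
Together with (\ref{Bochner}), this yields
\[
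\cL\nabla h=\nabla\cL h-\Ric\nabla h-2\cJ\nabla Vh+2S\nabla h-2(Vh)Y.
\]
Taking $h=b$ and using $SG=\nabla_GU-b\cJ G$, we get the equation of $G$. Taking $h=f$ and using $\nabla\cL f=-\nabla|U|^2=-2SU$, we get
\[
\cL U=-\Ric U-2\cJ G-2bY.
\]
Applying $\cJ$ gives the equation of $Y$. The last equation follows from $m=\partial_tf-|Y|^2$ and $\cL|Y|^2=2\ip Y{\cL Y}-2|S|^2$.
\end{proof}

\section{A Differential Inequality}\label{Diff}

In this section, we construct the quantity to which the maximum principle is applied. Throughout, $u$ is an admissible solution on $M^j$.

\begin{lem}\label{key}
Let $k>0$ be a constant such that $\sigma=q+k>0$. Let $c(t)$ be a smooth real function and let $\phi=\dot c/2$. Put
\[
w=\frac{kcY-\phi G}{\sigma},\qquad \Phi=\phi^2m+kc^2|Y|^2-\sigma|w|^2,\qquad Q_{ij}=\phi S_{ij}+G_iw_j.
\]
Then
\[
\begin{split}
\cL\Phi\geq{}&2|Q|^2+2\dot\phi\tr Q-4kc^2|S|^2-8k\phi^2\\
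&+2(\phi^2-kc^2)\Ric(Y,Y)+\frac{4k}{\sigma}\big(qc^2\ip YG+c\phi|G|^2\big).
\end{split}
\]
\end{lem}

The function $\Phi$ is the minimum, over horizontal vectors $X$, of
\[
\phi^2m+2\phi\ip XG+q|X|^2+k|X-cY|^2,
\]
and $w$ is the minimizer. The choice $X=cY$ would correspond to the $2\times2$ matrix of \cite{Le2}.

\begin{proof}
Let $D=\sigma w=kcY-\phi G$. By Lemma \ref{evol} and $\dot c=2\phi$,
\[
\cL D=2\phi\sigma Y-\Ric D-2b\cJ D+(2kc-\dot\phi)G+2\phi\cJ\nabla q-2\phi\nabla_GU.
\]
The chain rule gives $\cL(|D|^2/\sigma)=2\ip w{\cL D}-|w|^2\cL\sigma-2\sigma|\nabla w|^2$. Therefore,
\[
\begin{split}
\cL(\sigma|w|^2)={}&4kc\phi|Y|^2-4\phi^2\ip YG-2\sigma\Ric(w,w)+(4kc-2\dot\phi)\ip wG\\
&+4\phi\ip w{\cJ\nabla q}-4\phi\ip{\nabla_GU}w-2|w|^2|G|^2-2\sigma|\nabla w|^2.
\end{split}
\]
By Lemma \ref{evol} again,
\[
\begin{split}
\cL(\phi^2m+kc^2|Y|^2)={}&2\phi\dot\phi m+4kc\phi|Y|^2\\
&+(\phi^2-kc^2)\big(2|S|^2+2\Ric(Y,Y)-4\ip YG\big).
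\end{split}
\]
In the difference, the terms $c\phi|Y|^2$ and $\phi^2\ip YG$ cancel, and we obtain
\begin{equation}\label{identity}
\begin{split}
\cL\Phi={}&2|Q|^2+2\dot\phi\tr Q-2kc^2|S|^2+2(\phi^2-kc^2)\Ric(Y,Y)\\
&+2\sigma\Ric(w,w)+4kc\ip{cY-w}G+2\sigma|\nabla w|^2-4\phi\ip w{\cJ\nabla q}.
\end{split}
\end{equation}
Here $\Ric(w,w)\geq0$ and $cY-w=(qcY+\phi G)/\sigma$.

It remains to estimate the last two terms of (\ref{identity}). At a given point, choose a horizontal unit vector $e$ with $w=|w|e$. For a horizontal vector field $X$, put
\[
[X]=\ip{\nabla_eX}{\cJ e}-\ip{\nabla_{\cJ e}X}e.
\]
Then $[G]=q$ by (\ref{skew}), and $[Y]=S(e,e)+S(\cJ e,\cJ e)$. Also $[\sigma w]=\sigma[w]+\ip w{\cJ\nabla q}$. Hence
\[
\ip w{\cJ\nabla q}=kc[Y]-\phi q-\sigma[w].
\]
Since $[w]^2\leq2|\nabla w|^2$ and $[Y]^2\leq2|S|^2$,
\[
\begin{split}
2\sigma|\nabla w|^2-4\phi\ip w{\cJ\nabla q}&\geq\sigma([w]+2\phi)^2-4k\phi^2-4kc\phi[Y]\\
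&\geq-8k\phi^2-2kc^2|S|^2.
\end{split}
\]
Substituting this into (\ref{identity}) finishes the proof.
\end{proof}

Two difficulties remain. The function $\phi$ vanishes where $c$ is extremal, and $Q$ does not control the row of $S$ in the direction of $G$. We handle the first by letting $c$ rotate in the complex plane, and the second by using two values of $k$.

\begin{prop}\label{estimate}
Assume that $|Vu|\leq u$ and $|V^2u|\leq u$ on $[0,T]\times M^j$. Let $r$ be a $C^1$, piecewise smooth function on $[0,T]$ which is positive on $(0,T)$ and satisfies $r(0)=\dot r(0)=r(T)=0$. Let $\Omega\geq40$, and put
\[
z=\frac{\dot r}\Omega+ir,\qquad \rho=|z|,\qquad\theta=1-\frac{36}{\Omega^2}.
\]
Then, at time $T$,
\begin{equation}\label{est}
\begin{split}
&\rho(T)^2m-\theta(\nu-1)b^2\int_0^T\rho^2\,dt\\
&\qquad\geq-\frac\nu\theta\int_0^T\dot\rho^2\,dt-\int_0^T\big(4|\dot z|^2+5\Omega^2\rho^2\big)\,dt.
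\end{split}
\end{equation}
\end{prop}

\begin{proof}
We have $|b|\leq1$ and $q=V^2u/u-b^2\in[-2,1]$. We use $k=3$ and $k=6$, so that $\sigma_k=q+k$ satisfies $1\leq\sigma_3\leq4$ and $4\leq\sigma_6\leq7$. Put
\[
c=\frac{2r}\Omega e^{i\Omega t},\qquad\phi=\frac{\dot c}2=ze^{i\Omega t}.
\]
Then $|\phi|=\rho$ and $|c|\leq2\rho/\Omega$. In particular, $k|c|^2\leq\rho^2$. Apply Lemma \ref{key} to the real and imaginary parts of $c$ and add the results. The Ricci term is non-negative, so
\[
\Phi_k=\rho^2m+k|c|^2|Y|^2-\frac{|kcY-\phi G|^2}{\sigma_k}
\]
satisfies
\begin{equation}\label{complex}
\begin{split}
\cL\Phi_k\geq{}&2|Q|^2+2\operatorname{Re}\big(\overline{\dot\phi}\,\tr Q\big)-4k|c|^2|S|^2-8k\rho^2\\
&-\frac{8k}{\sigma_k}|c|^2|Y||G|-12|c|\rho|G|^2,
\end{split}
\end{equation}
where $w$ and $Q$ are now complex.

At a given point, choose an orthonormal basis with $G=|G|e_1$ and $e_{2l}=\cJ e_{2l-1}$. Let $S'$ consist of the rows $2,\dots,2\nu$ of $S$, and let $\tau=\sum_{i\geq2}S_{ii}$. The corresponding rows of $Q$ form $\phi S'$. The first row of $Q$ is
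\[
\mu_k=\phi\alpha_k+c\beta_k,\qquad\text{where}\quad\alpha_k=\nabla_{e_1}U-\frac{|G|}{\sigma_k}G,\quad\beta_k=\frac{k|G|}{\sigma_k}Y.
\]
It follows that
\[
2|Q|^2+2\operatorname{Re}\big(\overline{\dot\phi}\,\tr Q\big)\geq2\rho^2|S'|^2+2\rho\dot\rho\,\tau+|\mu_k|^2-|\dot\phi|^2.
\]
The vectors $\alpha_k$ and $\beta_k$ are real, so $\operatorname{Im}(e^{-i\Omega t}\mu_k)=r\alpha_k$. Hence
\begin{equation}\label{rows}
|c||\alpha_k|\leq\frac2\Omega|\mu_k|,\qquad|c|^2|\beta_k|\leq|c||\mu_k|+\rho|c||\alpha_k|\leq\frac{4\rho}\Omega|\mu_k|.
\end{equation}
The second line of (\ref{complex}) is therefore at least
\[
-\frac{32}\Omega\rho|\mu_k|-\frac{24}\Omega\rho^2|G|^2\geq-\frac14|\mu_k|^2-\rho^2-\rho^2|G|^2.
\]
So the average $\bar\Phi=(\Phi_3+\Phi_6)/2$ satisfies
\begin{equation}\label{average}
\begin{split}
\cL\bar\Phi\geq{}&2\rho^2|S'|^2+2\rho\dot\rho\,\tau+\frac38\big(|\mu_3|^2+|\mu_6|^2\big)\\
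&-18|c|^2|S|^2-|\dot\phi|^2-37\rho^2-\rho^2|G|^2.
\end{split}
\end{equation}

Next, $|S|^2=|S'|^2+|\nabla_{e_1}U|^2$ and $3\nabla_{e_1}U=\sigma_6\alpha_6-\sigma_3\alpha_3$. By (\ref{rows}) and $\sigma_3^2+\sigma_6^2\leq65$,
\[
18|c|^2|S|^2\leq\frac{72}{\Omega^2}\rho^2|S'|^2+\frac{520}{\Omega^2}\big(|\mu_3|^2+|\mu_6|^2\big),
\]
and $520/\Omega^2\leq3/8$. Since $S_{2l-1,2l}-S_{2l,2l-1}=b$ for $l=2,\dots,\nu$, we also have
\[
|S'|^2\geq\frac{\tau^2}{2\nu}+\frac{\nu-1}2b^2.
\]
Insert these bounds into (\ref{average}) and minimize over $\tau$. This gives
\begin{equation}\label{final}
\cL\bar\Phi\geq\theta(\nu-1)\rho^2b^2-\rho^2|G|^2-\gamma,\qquad\gamma=\frac\nu\theta\dot\rho^2+|\dot\phi|^2+37\rho^2.
\end{equation}

Let $\lambda=\frac12\max\rho^2$ and
\[
\Psi=\bar\Phi+\lambda(1-b^2)-\theta(\nu-1)b^2\int_0^t\rho^2\,ds+\int_0^t\gamma\,ds.
\]
By (\ref{final}) and $\cL(b^2)=-2|G|^2$, we have $(\partial_t-\Delta)(u\Psi)=u\cL\Psi\geq0$ except at finitely many times. The function $u\Psi$ is continuous, and it is bounded by Lemma \ref{bounded}. It is non-negative at $t=0$ because $c(0)=\phi(0)=0$. The diffusion $X_s$ generated by $\Delta$ does not explode, by Proposition \ref{known}(1). By It\^o's formula, $(u\Psi)(T-s,X_s)$ is a bounded supermartingale. Therefore $\Psi\geq0$ at time $T$.

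Since $c(T)=0$, we have $\bar\Phi\leq\rho(T)^2m$ at time $T$. Now (\ref{est}) follows from
\[
\lambda\leq\int_0^T\rho|\dot\phi|\,dt\leq\int_0^T(\rho^2+|\dot\phi|^2)\,dt
\]
and $|\dot\phi|^2\leq2|\dot z|^2+2\Omega^2\rho^2$.
\end{proof}

\section{The Reeb Derivative of the Heat Kernel}\label{Re}

In this section, we show that the hypothesis of Proposition \ref{estimate} always holds after a fixed time. The starting point is that the coefficient of $b^2$ in (\ref{est}) grows with $\nu$, while the last integral does not.

\begin{lem}\label{improve}
There are absolute constants $T_0$ and $\nu_0$ with the following property. Let $\nu\geq\nu_0$ and $K>0$. If an admissible solution on $M^j$ satisfies $|Vu|\leq Ku$ and $|V^2u|\leq K^2u$ for all $t\geq0$, then $|Vu|\leq\frac K4u$ at time $T_0/K$.
\end{lem}

\begin{proof}
By scaling, we may assume $K=1$. Apply Proposition \ref{estimate} with $\Omega=40$, $T\geq1$, and $r=t^2(T-t)^2$. Then $\rho(T)=0$ and
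\[
\int_0^T\dot\rho^2\,dt\leq\int_0^T|\dot z|^2\,dt\leq\frac{C_1}{T^2}\int_0^T\rho^2\,dt
\]
with an absolute constant $C_1$. So $(\nu-1)b^2\leq C_2(\nu T^{-2}+1)$ at time $T$, with $C_2$ absolute. This gives $|b|\leq1/4$ once $T$ and $\nu$ are large.
\end{proof}

\begin{lem}\label{iterate}
If $\nu\geq\nu_0$, then $|VP_tg|\leq\frac{T_0}{2t}P_t|g|$ on $M^j$ for all $g\in\cB$ and $t>0$.
\end{lem}

\begin{proof}
For $\delta>0$, let
\[
Rg=\frac1{2\delta}\int_\Real e^{-|s|/\delta}\,g\circ e^{sV}\,ds.
\]
This operator preserves $\cB$, commutes with $P_t$ and $V$, and satisfies $|VRg|\leq\delta^{-1}R|g|$. For $l\geq0$, put
\[
K_l=\frac1{4^l\delta},\qquad t_l=\frac{T_0}{2K_l},\qquad E_l=P_{t_l}R^{2^l}.
\]
We claim that
\begin{equation}\label{induction}
|VE_lg|\leq K_lE_l|g|\quad\text{for all }g\in\cB.
\end{equation}
This is clear for $l=0$. Assume that it holds for $l$. Let $g\in\cB$ with $\inf g>0$, and let $u(t)=E_l^2P_tg$. Then $u$ is admissible and $|Vu|\leq K_lu$. By Lemma \ref{bounded}, $VE_lP_tg\in\cB$. Hence
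\[
|V^2u|=|VE_l(VE_lP_tg)|\leq K_lE_l|VE_lP_tg|\leq K_l^2u.
\]
Since $2t_l+T_0/K_l=t_{l+1}$, we have $u(T_0/K_l)=E_{l+1}g$. So Lemma \ref{improve} gives (\ref{induction}) for $l+1$ and this $g$. For a general $g$, apply the result to $g_\pm+a$ and let the constant $a>0$ tend to zero. This proves the claim.

Given $t$, choose $\delta=2t/(4^lT_0)$, so that $t_l=t$ and $K_l=T_0/2t$. The operator $R^{2^l}$ averages along the flow against a centered probability measure of variance $2^{l+1}\delta^2$, which tends to zero as $l\to\infty$. The functions $VP_tg$ and $P_t|g|$ are bounded and continuous, so we can pass to the limit in (\ref{induction}).
\end{proof}

We now return to $M$ itself, whose dimension is arbitrary.

\begin{prop}\label{kernel}
There is an absolute constant $C_0$ such that
\[
p_t(e^{sV}x,y)\leq e^{C_0|s|/t}\,p_t(x,y)
\]
for all $x,y\in M$, $s\in\Real$, and $t>0$. Consequently, $|VP_tg|\leq\frac{C_0}tP_t|g|$ for every bounded continuous function $g$ on $M$.
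\end{prop}

\begin{proof}
Fix an integer $j\geq\max(\nu_0,2)$, independent of $n$. Parametrize $\Lambda$ by $a_l=s_{l-1}^{-1}s_l$, where $s_1,\dots,s_{j-1}\in A$ and $s_0=s_j=1$. Let $da=ds_1\cdots ds_{j-1}$ be the product of Haar measures. For $\mathbf x,\mathbf y\in M^j$, put
\[
\bar p_t(\mathbf x;\mathbf y)=\int_\Lambda\prod_{l=1}^jp_t(x_l,a_ly_l)\,da.
\]
Let $h\in C_c(M^j)$ be non-negative. Since the action is proper, $g(\mathbf y)=\int_\Lambda h(a^{-1}\mathbf y)\,da$ belongs to $\cB$. Moreover,
\[
P_tg(\mathbf x)=\int_{M^j}\bar p_t(\mathbf x;\mathbf y)h(\mathbf y)\,d\mathbf y.
\]
So $\bar p_t(\mathbf x;\mathbf y)$ is locally integrable in $(t,\mathbf y)$. It is an increasing limit of solutions of the heat equation, and hence it is smooth in $(t,\mathbf y)$. Integrate the bound of Lemma \ref{iterate} for $P_tg$ along the flow of $V$. Since $h$ is arbitrary, we get, for every $\mathbf y$,
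\begin{equation}\label{pbar}
\bar p_t(e^{sV}x_1,x_2,\dots,x_j;\mathbf y)\leq e^{T_0|s|/2t}\,\bar p_t(\mathbf x;\mathbf y).
\end{equation}

Choose a continuous function $\chi\geq0$ on $M$ with $\int_A\chi(s^{-1}x)\,ds=1$ for all $x$. If $A$ is a torus, a constant will do. If $A=\Real$, then $M\to M/A$ is a trivial bundle and we take a function of the fiber coordinate. We claim that
\begin{equation}\label{mixture}
p_{jt}(x_0,x_j)=\int_{M^{j-1}}\bar p_t(x_0,\dots,x_{j-1};x_1,\dots,x_j)\prod_{l=1}^{j-1}\chi(x_l)\,dx_l.
\end{equation}
Indeed, $p_t(x_{l-1},a_lx_l)=p_t(s_{l-1}x_{l-1},s_lx_l)$. Take the points $s_lx_l$ as new variables and integrate over the $s_l$. The factors $\chi$ disappear, and (\ref{mixture}) becomes the semigroup identity.

The point $x_0$ occurs in the integrand of (\ref{mixture}) only in the first slot. So (\ref{pbar}) gives the first assertion with $C_0=jT_0/2$. The second follows by integrating against $g_\pm$ and differentiating at $s=0$.
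\end{proof}

\section{The Li-Yau Inequality and the Measure Contraction Property}\label{Pf}

In this section, we apply Proposition \ref{estimate} a second time, now on $M$ and with $\rho(T)\neq0$.

\begin{proof}[Proof of Theorem \ref{main}]
First let $u=P_tg$, where $g$ is bounded and continuous and $\inf g>0$. By Proposition \ref{kernel},
\[
|Vu|\leq\frac{C_0}tu,\qquad|V^2u|=|VP_{t/2}(VP_{t/2}g)|\leq\Big(\frac{2C_0}t\Big)^2u.
\]
So (\ref{Reeb}) holds, and Proposition \ref{estimate} applies to $u(2C_0+\cdot)$ with $j=1$ and $\nu=n$.

Let $L=\Omega^2=1600\,n^{1/4}$. Put $r=t^2/2$ on $[0,1]$ and $r=t-1/2$ on $[1,L]$. After time $L$, continue $r$ in a $C^1$ way as a solution of $\ddot r+\Omega^2r=0$, up to its first zero $T_1$. Then $T_1\leq L+\pi/\Omega\leq L+1$.

On these three intervals, $\dot z$ equals $\Omega^{-1}+it$, $i$, and $i\Omega z$, respectively. The function $\rho$ increases on $[0,L]$ and is constant on $[L,T_1]$. Hence
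\[
\int_0^{T_1}\dot\rho^2\,dt\leq\frac1{\Omega^2}+\frac13+L-1\leq L-\frac12\leq\rho(T_1),\qquad|\dot z|\leq\Omega\rho(T_1).
\]
Drop the term with $b^2$ in (\ref{est}) and divide by $\rho(T_1)^2$. At the time $t=2C_0+T_1$, we obtain
\[
-t\Delta\log u\leq(L+1+2C_0)\left(\frac{n}{(1-36/L)(L-1/2)}+9L(L+1)\right).
\]
Both $n/L$ and $L^3$ are constant multiples of $n^{3/4}$. So the right side is at most $n+\frac C2n^{3/4}=N/2$, with an absolute constant $C\geq C_0$. By scaling, the same bound holds at every time. This is (\ref{LY}).

Now let $u$ be any positive solution and let $s>0$. By Proposition \ref{known}(4), for $t>s$ it is the $L^1_{loc}$ limit of $P_{t-s}g_l$, where $g_l=\min(u(s),l)+1/l$. So both estimates hold with $t-s$ in place of $t$. Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conseq}]
Write $d=d_S(x,y)$. Let $\gamma:[s,t]\to M$ be a minimizing geodesic from $x$ to $y$ with constant speed. By (\ref{LY}),
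\[
\frac{d}{d\tau}f(\tau,\gamma(\tau))\geq|\nabla f|^2+\ip{\nabla f}{\dot\gamma}-\frac N{2\tau}\geq-\frac{d^2}{4(t-s)^2}-\frac N{2\tau}.
\]
Integrating gives (1).

Apply (1) to the heat kernel with pole $x$ and $s=t/(2+d^2/t)$. Then $d^2/(t-s)\leq d^2/t+1$, and $p_s(x,x)\geq p_t(x,x)$ by the spectral theorem. This gives (2).

The volume of small balls is locally bounded below by a power of the radius. So (2) and Proposition \ref{known}(3) show that $-4t\log p_t(x,\cdot)\to d_S^2(x,\cdot)$ locally uniformly as $t\to0$. By (\ref{LY}), $\Delta(-4t\log p_t)\leq2N$. Hence $\Delta d_S^2(x,\cdot)\leq2N$ in the sense of distributions, and pointwise wherever $d_S^2(x,\cdot)$ is smooth. On a complete contact manifold, this pointwise bound implies $MCP(0,N)$ by \cite[Section 2]{Le2}.
\end{proof}

\section{The Riemannian extensions}\label{Riem}

In this section, we deduce Theorem \ref{main2} from Theorem \ref{main}. The Laplacian of $\ip\cdot\cdot^\e$ is $\Delta^\e=\Delta+\e^{-2}V^2$, and its volume is a constant multiple of $\vol$. Its Ricci curvature is $\Ric-\e^2/2$ on $\ker\eta$ and $n\e^2/2$ on the unit vertical vector, with no mixed terms.

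\begin{proof}[Proof of Theorem \ref{main2}]
For fixed $\e$, the metric is complete and its Ricci curvature is bounded below. So non-negative solutions are determined by their initial values \cite{LiYa}. As before, it is enough to treat the solution $u$ whose initial value $g$ is bounded and continuous with $\inf g>0$. Let
\[
F_tg=\frac{\e}{\sqrt{4\pi t}}\int_\Real e^{-\e^2s^2/4t}\,g\circ e^{sV}\,ds.
\]
Since $V$ commutes with $\Delta$, we have $u(t)=P_tF_tg=F_tP_tg$.

Fix $t$. Theorem \ref{main}, applied with the initial value $F_tg$, gives $\Delta\log u\geq-N/2t$. Along each Reeb orbit, $F_tP_tg$ is $e^{-\e^2s^2/4t}$ times a Laplace transform of a positive function, and such a transform is log-convex. So $\e^{-2}V^2\log u\geq-1/2t$. Adding the two bounds gives
\[
\Delta^\e\log u\geq-\frac{N+1}{2t},
\]
as claimed. By Varadhan's formula, the distance $d_\e$ satisfies $\Delta^\e d_\e^2(x,\cdot)\leq2(N+1)$ away from the cut locus. Integrating along geodesics, as in \cite[Section 4]{Le2}, gives $MCP(0,N+1)$.
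\end{proof}

\section{A counterexample}\label{Ex}

In this section, we prove Theorem \ref{example}. With one transverse symmetry $V$, the inequality $CD(\rho_1,\rho_2,\kappa,d)$ of \cite{BaGa}, where $\rho_2>0$ and $\kappa\geq0$, states that
\[
\Gamma_2(h)+s\Gamma_2^V(h)\geq\frac{(\Delta h)^2}d+\Big(\rho_1-\frac\kappa s\Big)|\nabla h|^2+\rho_2(Vh)^2
\]
for all smooth $h$ and all $s>0$. Here
\[
\Gamma_2(h)=\tfrac12\Delta|\nabla h|^2-\ip{\nabla h}{\nabla\Delta h},\qquad\Gamma_2^V(h)=\tfrac12\Delta(Vh)^2-Vh\,V\Delta h.
\]
The example contains a geodesic which is abnormal only on an initial segment. Such geodesics were used by Mietton and Rizzi \cite{MiRi} to produce branching.

\begin{proof}[Proof of Theorem \ref{example}]
Let $g_0$ be the product of the unit round metrics on $B=S^2\times S^2$. Let $M=S^3\times S^2\to B$ be given by the Hopf fibration on the first factor, with connection form $\eta$ and generator $V$. The form $\omega=-d\eta$ descends to a non-zero constant multiple of the area form of the first factor. So $\ker\eta$ has step two.

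Fix $o\in S^2$ and a unit speed geodesic $\zeta:[0,1]\to S^2$. Choose smooth functions $\psi_1,\psi_2$ on $S^2$ with
\[
\psi_1(o)=0,\quad d\psi_1(o)\neq0,\quad\psi_2=0\text{ on }\zeta([0,\tfrac12]),\quad\psi_2(\zeta(1))\neq0.
\]
Let $g=e^{2\delta\psi_1(x)\psi_2(y)}g_0$. We take $\delta>0$ so small that $g$ has Ricci curvature at least $1/2$ and injectivity radius larger than $1$. Lift $g$ to $\ker\eta$, and use the measure $\vol=\eta\wedge\vol_g$. Define a skew-symmetric endomorphism $\cJ$ by $g(\cJ X_1,X_2)=\omega(X_1,X_2)$. Its kernel is the tangent space of the second factor.

We first check the curvature-dimension inequality. In dimension four, the Hodge star on $2$-forms is conformally invariant. So $\omega$ is divergence free for $g$. This is the only property of $\nabla\omega$ used to derive (\ref{Bochner}), which therefore holds for the lifted Levi-Civita connection of $g$. Thus $\Gamma_2^V(h)=|\nabla Vh|^2$ and
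\[
\Gamma_2(h)=|\nabla^2h|^2+\Ric(\nabla h,\nabla h)+2\ip{\cJ\nabla Vh}{\nabla h}.
\]
By (\ref{skew}), $|\nabla^2h|^2\geq\frac14(\Delta h)^2+\frac14|\cJ|^2(Vh)^2$, where $|\cJ|$ is the Hilbert-Schmidt norm. So $CD(\frac12,\frac14\min|\cJ|^2,\max|\cJ|^2,4)$ holds.

Let $\gamma:[0,1]\to B$ be the geodesic of $g$ with the same initial data as $\gamma_0=(o,\zeta)$. The acceleration of $\gamma_0$ with respect to $g$ is $-\delta\psi_2(\zeta)\nabla\psi_1(o)$. So $\gamma=\gamma_0$ on $[0,\frac12]$, but not on $[0,1]$. The metric induced on $\{o\}\times S^2$ is the round one, so $\gamma$ cannot stay in this surface. Let $a\in[\frac12,1)$ be the largest time such that $\gamma([0,a])\subset\{o\}\times S^2$. Then $\cJ\dot\gamma$ vanishes identically on $[0,t]$ if and only if $t\leq a$.

Fix $x_0\in M$ above $\gamma(0)$. The normal geodesics from $x_0$ are the horizontal lifts of the curves $y(t)$ in $B$ with
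\[
\nabla_{\dot y}\dot y=b\cJ\dot y,\qquad\dot y(0)=v,
\]
where $b$ is a constant (see \cite{Mo}). Let $\mathcal E_t(v,b)$ be the position of the lift at time $t$. Let $\tilde\gamma(t)=\mathcal E_t(\dot\gamma(0),0)$, and let $D(t)$ be the absolute value of the Jacobian of $\mathcal E_t$ at $(\dot\gamma(0),0)$. Since $\mathcal E_a(\dot\gamma(0),b)$ does not depend on $b$, we have $D(a)=0$.

On the other hand, $D(t)>0$ for $a<t\leq1$. Indeed, an element $(v',b')$ of the kernel of $d\mathcal E_t$ gives a field $\xi$ along $\gamma$ with $\xi(0)=\xi(t)=0$, $\dot\xi(0)=v'$, and
\[
\ddot\xi+\operatorname{Rm}(\xi,\dot\gamma)\dot\gamma=b'\cJ\dot\gamma,\qquad\int_0^tg(\cJ\dot\gamma,\xi)\,ds=0.
\]
The last condition says that the endpoint does not move in the direction of $V$. Pairing the equation with $\xi$ shows that the index form vanishes on $\xi$. Since $\gamma$ has no conjugate points, $\xi=0$. Then $v'=0$, and $b'=0$ because $t>a$.

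The curve $\tilde\gamma|_{[0,t]}$ is the only minimizer between its endpoints, because this is true of its projection. For $t>a$, it is not abnormal and its endpoints are not conjugate, since $D(t)>0$. By \cite[Theorem 11.8]{AgBaBo}, the endpoints with these properties form an open set on which $d_S^2(x_0,\cdot)$ is smooth. So every point near $\tilde\gamma(1)$ is joined to $x_0$ by a unique minimizer, which depends smoothly on that point.

The map sending such a point to the position of its minimizer at time $a$ is $\mathcal E_a\circ\mathcal E_1^{-1}$. Its Jacobian at $\tilde\gamma(1)$ is $D(a)/D(1)=0$. Hence
\[
\frac{\vol(\mathcal E_a\circ\mathcal E_1^{-1}(O))}{\vol(O)}\to0
\]
as the open set $O$ shrinks to $\tilde\gamma(1)$. Any $MCP(K,N)$ would bound this ratio below by a positive constant. So all of them fail.

Finally, the velocity at time $t$ of a nearby minimizer is $\frac1{2t}\nabla d_S^2(x_0,\cdot)$. By Liouville's formula,
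\[
\frac{d}{dt}\log D(t)=\frac1{2t}\big(\Delta d_S^2(x_0,\cdot)\big)(\tilde\gamma(t)),\qquad a<t\leq1.
\]
Since $D(t)\to0$ as $t\downarrow a$, the function $\Delta d_S^2(x_0,\cdot)$ is not bounded above on the set where $d_S^2(x_0,\cdot)$ is smooth. The proof of the bound $\Delta d_S^2\leq2N$ in Corollary \ref{conseq} uses only (\ref{LY}) and the Gaussian upper bound, and the latter holds here by \cite{BaGa}. Therefore (\ref{LY}) fails for every $N$.
\end{proof}

\end{document}
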